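\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Fs}{F_{\mathrm{sc}}}
\newcommand{\gs}{g_{\mathrm{sc}}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Optimal Berry--Esseen Bounds for Sums of Random Pauli Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of convergence in the semicircle law for a normalized sum of $m$ independent random signed Pauli strings on $n$ qubits. Whenever $\log m$ is at most a small power of $n$, the Kolmogorov distance between the expected spectral distribution and the semicircle law is of exact order $1/m$. For the spectral distribution of a single sample, the expected distance is $O(m^{-1}\log m)$. The constants do not depend on the dimension, and the same bounds hold in Speicher's non-commutative central limit theorem with unbiased commutation signs. In particular, the semicircle law is valid on all scales much larger than $1/m$, while the known resolvent comparison for this ensemble stops at $m^{-1/4}$. The proof builds an approximate resolvent from self-avoiding words of length up to a constant multiple of $m$. These words are nearly orthogonal because a typical word is almost determined by the areas that it encloses modulo two.
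\end{abstract}

\section{Introduction}

The speed of convergence in the central limit theorem depends on how the summands fail to commute. Let $P_1,\dots,P_m$ be self-adjoint variables that take the values $\pm1$ with equal probability, and set
\[
H=\frac1{\sqrt m}\sum_{a=1}^m P_a .
\]
If the $P_a$ commute and are independent, the law of $H$ is at Kolmogorov distance of order $m^{-1/2}$ from the Gaussian law. If they are freely independent, $H$ has the Kesten--McKay law, whose distance from the semicircle law is of order $1/m$. \citet{speicher} found a third mechanism. If any two summands either commute or anticommute, according to independent fair coins, the limit is again the semicircle law, although no two summands are free.

The same mechanism drives the \emph{Pauli string ensemble} of \citet{cdbbt}, in which the $P_a$ are independent, uniformly random, signed tensor products of $n$ Pauli matrices. Here $H$ has dimension $2^n$, but $m$ is typically a polynomial in $n$. The ensemble was introduced as an example of a Hamiltonian whose low-energy states are easy to prepare on a quantum computer, and that application rests on the accuracy of the semicircle law in short energy windows. Using Lindeberg's method, \citet{cdbbt} compared $H$ with a matrix $H'$ from the Gaussian unitary ensemble. For even $p$ and $z=x+i\eta$ with $\eta>0$, they proved that
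\begin{equation}\label{eq:known}
\Big|\,\|(z-H)^{-1}\|_{L^p}-\|(z-H')^{-1}\|_{L^p}\Big|
\le C\Big(\frac{p^4}{\eta^5m^2}+\frac{p^3}{\eta^5m}\Big)\Big(1+\frac{p^3}{4^n}\Big),
\end{equation}
where $\|Y\|_{L^p}^p=\E\,2^{-n}\operatorname{tr}|Y|^p$. Both norms on the left are at most $1/\eta$, so \eqref{eq:known} is informative only when $\eta\gg m^{-1/4}$. To the best of our knowledge, the true rate of convergence has not been determined, either for this ensemble or in Speicher's theorem.

We settle this question for both models. Let $F$ be the distribution function of the eigenvalues of $H$ and let $\Fs$ be that of the semicircle law. Theorem~\ref{thm:main} shows that
\begin{equation}\label{eq:intro}
\frac cm\le\sup_{x\in\R}\big|\E F(x)-\Fs(x)\big|\le\sup_{x\in\R}\E\big|F(x)-\Fs(x)\big|\le\frac Cm
\end{equation}
for universal constants $c,C>0$. We point out several features of this bound.
\begin{itemize}
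\item The rate is that of exactly free summands. It contains no logarithm and does not involve the dimension.
\item The upper bound controls the random spectrum, and not only its mean. Moving the supremum inside the expectation costs at most a factor $\log m$; see Theorem~\ref{thm:uniform}.
\item The semicircle law holds in bulk windows of length $\gg1/m$ and in edge windows of length $\gg m^{-2/3}$.
\item For Pauli strings we only need $\log m$ to be at most a small power of $n$. This covers every polynomial regime. For Speicher's model there is no restriction.
\end{itemize}

Technically, the difficulty is that the scale $1/m$ is far below the size $m^{-1/2}$ of a single summand. Each summand also has full rank, so the Schur complement arguments used for Wigner matrices are not available. We instead expand the resolvent in words in the $P_a$. To reach the scale $1/m$ we need words of length proportional to $m$, in which a positive fraction of the letters are repeated. We stop the expansion when a word closes a loop, absorb the shortest loops into the equation for the resolvent, and prove that the surviving words are nearly orthogonal. The resulting approximation error is proportional to the square root of the local density of eigenvalues. That density is in turn bounded by the approximation error, and the two estimates close.

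Related work is reviewed next. Section~\ref{sec:results} contains the setting, the main results and comparisons. Section~\ref{sec:low} gives an application to low-energy states, and Section~\ref{sec:discussion} lists what remains open. The steps of the argument are stated in Section~\ref{sec:techniques}, and complete proofs are in the appendices.

\subsection{Related work}

Berry--Esseen bounds for freely independent summands are due to \citet{kargin} and \citet{cg}; see \citet{neufeld} and \citet{ms} for recent refinements. These results use the analytic theory of free convolution, which requires exact freeness. For Wigner matrices, the local semicircle law goes back to \citet{esy}, and \citet{gt} obtained the optimal rate for the expected spectral distribution.

\citet{speicher} allowed commutation signs with any mean $q$ and obtained the $q$-Gaussian laws as limits. We use the self-adjoint form of his model, as in \citet{biane}, with $q=0$. Closely related limits occur for the magnetic hypercube of \citet{parisi}, whose finite-size corrections were studied by \citet{jv}, and for the quantum spin glasses of \citet{es}.

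General comparison theorems for sums of independent random matrices were proved by \citet{bvh} and \citet{cdbbt}; see also \citet{tropp}. Together with the Gaussian theory of \citet{bbvh}, they identify the leading-order spectrum of a very wide class of models. They are not designed to reach the scale of the fluctuations. Classical algorithms for the Pauli string ensemble are studied by \citet{dks}.

Several ingredients of our proof are adaptations of known ideas. Expansions in non-backtracking words were used for spectral estimates by \citet{sodin} and \citet{ek}. Discarding paths that contain rare local configurations is central to \citet{friedman} and \citet{bordenave}. A random correction to the self-consistent equation appears in the work of \citet{hly} on sparse graphs. Closing the error bound through the identity relating the squared resolvent to its imaginary part is standard in local laws, and our smoothing step is the formula of \citet{pleijel}. The new ingredients are the alignment and orthogonality estimates, Lemmas~\ref{lem:align} and~\ref{lem:gram}.

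\section{Berry--Esseen bounds for randomly anticommuting summands}\label{sec:results}

\subsection{Setting and Assumptions}

We treat two models together. In each, $P_1,\dots,P_m$ are random self-adjoint unitary matrices with
\[
P_aP_b=\epsilon_{ab}P_bP_a,\qquad \epsilon_{ab}\in\{-1,1\},
\]
and $\tau$ denotes the normalized trace.

\step{Pauli strings.} The $P_a$ are independent and uniform on $\{\pm1\}\times\{I,\sigma^x,\sigma^y,\sigma^z\}^{\otimes n}$. We put $D=2^n$.

\step{Speicher's model.} The signs $\epsilon_{ab}$, $a<b$, are independent and unbiased, and $\tau(P_{a_1}\cdots P_{a_k})=0$ whenever $k\ge1$ and $a_1<\dots<a_k$. For instance, one may take
\[
P_a=\bigotimes_{b<a}(\sigma^z)^{(1-\epsilon_{ba})/2}\otimes\sigma^x\otimes I^{\otimes(m-a)} .
\]
We put $n=D=\infty$, with the conventions $D^{0}=1$ and $D^{-r}=0$ for $r>0$.

\medskip
Let $H=m^{-1/2}\sum_aP_a$, let $\mu$ be its empirical spectral distribution, and let $F(x)=\mu((-\infty,x])$. The semicircle law has density $(2\pi)^{-1}\sqrt{(4-x^2)_+}$. For $z=x+i\eta$ with $\eta>0$, the two Cauchy transforms are
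\[
g(z)=\tau\big((z-H)^{-1}\big),\qquad \gs(z)=\int\frac{d\Fs(y)}{z-y}.
\]
We write $\|Y\|_2^2=\tau(YY^*)$. The letters $c,C$ stand for positive universal constants that may change from line to line. Our only assumption is
\begin{equation}\label{eq:size}
m\ge m_0\qquad\text{and}\qquad n\ge(\log m)^{C_*},\tag{SIZE}
\end{equation}
where $m_0$ and $C_*$ are sufficiently large universal constants. Some upper limit on $m$ is necessary. Indeed, $F$ takes values in $2^{-n}\mathbb Z$, so the last inequality in \eqref{eq:intro} fails when $m\gg2^n$.

\subsection{Main Results}

Our first result identifies the rate of convergence.

\begin{theorem}\label{thm:main}
Under Assumption \eqref{eq:size}, in both models,
\[
\frac cm\le\sup_{x\in\R}\big|\E F(x)-\Fs(x)\big|\le\sup_{x\in\R}\E\big|F(x)-\Fs(x)\big|\le\frac Cm .
\]
Moreover, the Wasserstein distance satisfies
\[
\frac cm\le\E\int_\R|F(x)-\Fs(x)|\,dx\le\frac Cm .
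\]
\end{theorem}

The next bound holds at all energies simultaneously. By Theorem~\ref{thm:main}, it is sharp up to the logarithm.

\begin{theorem}\label{thm:uniform}
Under Assumption \eqref{eq:size}, in both models,
\[
\E\sup_{x\in\R}|F(x)-\Fs(x)|\le\frac{C\log m}{m}.
\]
\end{theorem}

Both theorems come from an estimate for the Cauchy transform, whose simplest form is the following local law.

\begin{theorem}\label{thm:local}
Under Assumption \eqref{eq:size}, in both models, for all $x\in\R$ and $0<\eta\le1$,
\[
\E\min\big\{1,\,|g(x+i\eta)-\gs(x+i\eta)|\big\}\le\frac{C}{m\eta}.
\]
\end{theorem}

\subsection{Comparisons with the existing literature}

\subsubsection{Free summands}

For free symmetric signs the fourth moment of $H$ is $2-1/m$. In Speicher's model it is $2-1/m+\xi$, where
\begin{equation}\label{eq:xi}
\xi=\frac1{m^2}\sum_{a\ne b}\epsilon_{ab}
\end{equation}
is a random variable of order $1/m$. Theorem~\ref{thm:main} says that the failure of freeness costs no more than this fourth moment suggests.

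\subsubsection{Independent matrix summands}

Theorem~\ref{thm:local} is informative for $\eta\gg m^{-1}$, whereas \eqref{eq:known} requires $\eta\gg m^{-1/4}$. Its error term has the same form as in the local law for a Wigner matrix of dimension $m$. The comparison theorems cited above do have advantages. They apply to general summands, allow $m$ to be exponential in $n$, give much smaller failure probabilities, and control the extreme eigenvalues. Our results give no bound on $\|H\|$.

\section{Low-energy states}\label{sec:low}

An energy measurement on the maximally mixed state returns a sample from $\mu$. The algorithm of \citet{cdbbt} repeats such a measurement until it sees a low energy, so its cost is governed by the mass of $\mu$ near $-2$.

\begin{corollary}\label{cor:edge}
Under Assumption \eqref{eq:size}, for every $\varepsilon\in(0,1]$,
\[
\Prob\Big(F\big(-2(1-\varepsilon)\big)\ge c\,\varepsilon^{3/2}\Big)\ge1-\frac{C}{m\varepsilon^{3/2}} .
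\]
The expected fraction of eigenvalues outside $[-2,2]$ is at most $C/m$.
\end{corollary}

\begin{proof}
We have $\Fs(-2(1-\varepsilon))\ge2c\,\varepsilon^{3/2}$ for a suitable $c$. Apply Theorem~\ref{thm:main} and Markov's inequality. For the second claim, apply Theorem~\ref{thm:main} at $x=\pm2$.
\end{proof}

Thus energies below $-2(1-\varepsilon)$ are abundant as soon as $m\gg\varepsilon^{-3/2}$, with no polynomial factor in $n$. The state preparation theorem of \citet{cdbbt} takes $m$ of order $n^5\varepsilon^{-4}$, and measures energy relative to $\lambda_{\min}(H)$. Passing to that benchmark requires a norm bound as well. They prove that $\Prob(\|H\|\ge2(1+\varepsilon))\le e^{-cn}$ when $\varepsilon\le1/2$ and $Cn^3\varepsilon^{-4}\le m\le4^n$. In this range, and under \eqref{eq:size}, Corollary~\ref{cor:edge} shows that a fraction $c\varepsilon^{3/2}$ of the eigenvalues lie below $(1-2\varepsilon)\lambda_{\min}(H)$, with probability at least $1-e^{-cn}-C/(m\varepsilon^{3/2})$. The number of terms needed is then dictated by the norm bound alone.

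\section{Discussion}\label{sec:discussion}

We have found the exact order of the error in the semicircle law for sums of random Pauli strings and for Speicher's model with unbiased signs. We do not know whether the logarithm in Theorem~\ref{thm:uniform} is necessary.

Two further problems are left open. The first is Speicher's theorem with signs of mean $q\ne0$. Distinct self-avoiding words are then strongly correlated, and Lemma~\ref{lem:gram} would need a substitute. The second is the spectrum on scales below $1/m$. This calls for words much longer than $m$, in which few letters occur only once, while the proof of Lemma~\ref{lem:align} relies on such letters.

\section{Proof techniques}\label{sec:techniques}

This section states the lemmas on which the theorems rest. They are proved in Appendix~\ref{app:lemmas}. Assumption \eqref{eq:size} is in force from now on, and we set
\[
\ell=\lceil10\log m\rceil,\qquad K=\lfloor c_0m\rfloor .
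\]
The universal constant $c_0>0$ is chosen small enough for the proofs of Lemmas~\ref{lem:prob} and~\ref{lem:gram}, and $m_0$ is chosen afterwards.

\subsection{Words and areas}

A \emph{word} is a sequence $w=w_1\cdots w_k$ of letters from $\{1,\dots,m\}$. We write $|w|=k$ and $P_w=P_{w_1}\cdots P_{w_k}$, and denote the reversed word by $\bar w$. Subwords are always contiguous. The \emph{parity vector} of $w$ is $S(w)=\sum_te_{w_t}\in\FF^m$, and $w$ is \emph{even} if $S(w)=0$. A word is \emph{self-avoiding} if it has no nonempty even subword. A \emph{loop} is an even word of length at least four with no nonempty proper even subword.

Define a matrix $T(w)$ over $\FF$, with zero diagonal, by
\[
T(w)_{ab}=\#\{u<t:\ w_u=a,\ w_t=b\}\bmod2\qquad(a\ne b).
\]
If $S(w)=S(w')$, the \emph{area} between the two words is $A(w,w')=T(w)+T(w')$. For an even word we write $A(w)=T(w)$. Off the diagonal we have
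\[
T(ww')=T(w)+T(w')+S(w)S(w')^\top,\qquad T(w)+T(w)^\top=S(w)S(w)^\top .
\]
It follows that areas are symmetric matrices and that $A(w,w')=A(w\bar w')$. It also follows that
\begin{equation}\label{eq:additive}
A(h_1\cdots h_p,\;h_1'\cdots h_p')=\sum_iA(h_i,h_i')\qquad\text{if }S(h_i)=S(h_i')\text{ for all }i .
\end{equation}
All ranks below are taken over $\FF$.

\begin{lemma}\label{lem:corr}
If $S(w)\ne S(w')$, then $\E\,\tau(P_wP_{w'}^*)=0$ and $\E[\tau(P_w)\overline{\tau(P_{w'})}]=0$. If $S(w)=S(w')$ and $r=\rank A(w,w')$, then
\[
\E\,\tau(P_wP_{w'}^*)=D^{-r},
\]
and, provided that $S(w)\ne0$, also $|\E[\tau(P_w)\overline{\tau(P_{w'})}]|\le D^{-\max\{2,r\}}$. The variable \eqref{eq:xi} satisfies $|\E\xi|\le D^{-2}$ and $\E\xi^2\le3m^{-2}$.
\end{lemma}

\subsection{Tame words and alignment}

We measure how atypical a word $w$ is with three statistics.
\begin{itemize}
\item $N_1(w)$ is the largest multiplicity of a letter.
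\item $N_2(w)$ is the largest number of positions, within an interval of at most $10\ell$ positions, whose letter occurs more than once in $w$.
\item $N_3(w)$ is the number of \emph{coincidence times}. These are the positions $t$ for which there exist $u,u',t'<t$ with $t-t'\le10\ell$, $|u-u'|\le10\ell$, $w_u=w_t$ and $w_{u'}=w_{t'}$.
\end{itemize}
Coincidence times have two properties. For the first, take $u=u'=t'$ in the definition.
\begin{itemize}
\item[(C1)] If an interval of at most $10\ell$ positions contains a letter twice, that letter occurs at a coincidence time.
\item[(C2)] If two disjoint intervals of at most $10\ell$ positions both contain two distinct letters $c$ and $d$, then $c$ or $d$ occurs at a coincidence time.
\end{itemize}
Put
\[
\iota(w)=\max\{N_1(w)/\ell,\ N_2(w)/\ell,\ N_3(w)/\ell^4\},
\]
and call $w$ \emph{tame} if $\iota(w)\le2$. Appending a letter increases $\iota$ by an amount between $0$ and $2/\ell$. In a tame word, at most $2\ell$ consecutive positions carry repeated letters. In particular, its even subwords have length at most $2\ell$.

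\begin{lemma}\label{lem:prob}
Let $w$ be a random word of fixed length at most $K$. Suppose that at most $\ell/100$ of its positions carry prescribed letters, and that the other letters are independent and uniform. Then $\Prob(\iota(w)>1/2)\le m^{-8}$.
\end{lemma}

Now let $v,v'$ be two words with $S(v)=S(v')$. A letter is \emph{simple} if it occurs exactly once in $v$ and exactly once in $v'$. The \emph{successor} of a simple letter $a$ in $v$ is the next simple letter of $v$, if there is one. The \emph{block} of $a$ in $v$ is the subword that starts at $a$ and stops just before the successor, or at the end of $v$. The same definitions apply to $v'$. We say that $a$ is \emph{aligned} if it has the same successor and the same block in both words, and this block has length at most $10\ell$.

\begin{lemma}[Alignment]\label{lem:align}
Let $v,v'$ be tame, with $S(v)=S(v')$ and $\rank A(v,v')=r$. For a universal constant $C_1$, the blocks of aligned letters cover all but at most $(r+1)\ell^{C_1}$ positions of each word. Consequently $\big||v|-|v'|\big|\le(r+1)\ell^{C_1}$, and $v'$ is a concatenation of at most $2(r+1)\ell^{C_1}$ pieces, each a single letter or a subword of $v$.
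\end{lemma}

\subsection{Near-orthogonality}

For $s\in\{0,4,6,8,\dots\}$ with $s\le2\ell$, let $\mathcal W_s$ be the set of pairs $(v,o)$ in which $v$ is tame and self-avoiding, $|v|\le K$, and $o$ is a loop of length $s$. For $s=0$ we take $o$ to be empty. Consider the word formed by the last $2\ell$ letters of $v$ (all of them if $v$ is shorter) followed by $o$. The pair is \emph{marked} if one of the last two letters of $v$ occurs more than once in this word.

\begin{lemma}[Near-orthogonality]\label{lem:gram}
Let $\mathcal F\subset\mathcal W_s$, and let $c(v,o)$ be deterministic complex numbers with $|c(v,o)|\le\beta_{|v|}\,m^{-(|v|+s)/2}$. Then
\[
\E\Big\|\sum_{(v,o)\in\mathcal F}c(v,o)P_vP_o\Big\|_2^2\le C\theta\Big(\frac{e^8s^3}m\Big)^{s/2}\sum_k\beta_k^2 ,
\]
where $0^0=1$. We may take $\theta=1$ in general, $\theta=\ell/m$ if all pairs in $\mathcal F$ are marked, and $\theta=m^{-8}$ if $\iota(v)>1/2$ for all of them. If $s=0$ and $\mathcal F$ does not contain the empty word, then also
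\[
\E\Big|\sum_{\mathcal F}c(v,o)\,\tau(P_v)\Big|^2\le m^{-8}\sum_k\beta_k^2 .
\]
\end{lemma}

\subsection{An approximate recurrence}

Let $\mathcal V_k$ be the set of self-avoiding words $v$ of length $k$ with $\iota(v)\le1$. The union of these sets is closed under taking prefixes. Define
\[
V_k=m^{-k/2}\sum_{v\in\mathcal V_k}P_v ,
\]
so that $V_0=I$, and set $V_k=0$ for $k<0$. For free summands, sums over non-backtracking words obey an exact three-term recurrence. Here the shortest loops $abab$ produce a fourth term. Since $P_{abab}=\epsilon_{ab}I$, its coefficient is the scalar $\xi$. Put $\alpha=1-1/m$, let $\alpha_1=1$ and $\alpha_k=\alpha$ for $k\ne1$, and define the remainders $R_k$ by
\begin{equation}\label{eq:rec}
V_kH=V_{k+1}+\alpha_kV_{k-1}+\xi V_{k-3}+R_k\qquad(0\le k<K).
\end{equation}

\begin{lemma}\label{lem:rec}
For all complex $\beta_0,\dots,\beta_K$, with $|\beta|^2=\sum_k|\beta_k|^2$,
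\[
\E\Big\|\sum_{k=0}^K\beta_kV_k\Big\|_2^2\le C|\beta|^2,\qquad
\E\Big\|\sum_{k=0}^{K-1}\beta_kR_k\Big\|_2^2\le\frac{C\ell^3}{m^3}|\beta|^2,\qquad
\E\Big|\sum_{k=1}^K\beta_k\tau(V_k)\Big|^2\le\frac{|\beta|^2}{m^8}.
\]
\end{lemma}

\subsection{Approximation and anti-concentration}

The generating function of the $V_k$ is an approximate resolvent. When we apply the true resolvent to its error, we meet the quantity $\|(z-H)^{-1}\|_2^2=|\operatorname{Im}g(z)|/\eta$, which measures the concentration of $\mu$ near $x$. We bound $|\operatorname{Im}g(z)|$ by $1+\Delta(z)$, where
\[
\Delta(z)=|g(z)-\gs(z)|,
\]
and solve the resulting inequality for $\Delta(z)$. To state the outcome, let
\[
\delta=|\xi|+\frac1m,\qquad\psi(\eta)=\frac{\ell^3}{m^3\eta}+\frac{e^{-cm\eta}}m ,
\]
with a sufficiently small universal $c>0$. By Lemma~\ref{lem:corr}, $\E\delta^2\le C/m^2$.

\begin{lemma}\label{lem:close}
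There are random variables $\Lambda_*(z)\ge0$ such that, for all $z=x+i\eta$ with $\eta\ge4\delta$,
\begin{equation}\label{eq:close}
\Delta(z)\le C\begin{cases}
(\delta+\Lambda_*(z))\,\eta^{-1/2}+\Lambda_*(z)^2\,\eta^{-1},&\eta\le1,\\[2pt]
\delta\,\eta^{-2}+\Lambda_*(z)\,\eta^{-1},&\eta\ge1 .
\end{cases}
\end{equation}
They satisfy
\begin{align}
\E\Lambda_*(z)^2\le C\psi(\eta),\quad\ \E\sup_x\Lambda_*(x+i\eta)^2&\le C\psi(\eta)/\eta&&(0<\eta\le1),\label{eq:mom1}\\
\E\sup_x\Lambda_*(x+i\eta)^2&\le C\ell^3m^{-3}\eta^{-2}&&(\eta\ge1).\label{eq:mom2}
\end{align}
Moreover, with $\gamma=\gs(8i)$,
\begin{equation}\label{eq:bias}
\E g(8i)-\gamma=-\frac{\gamma^5}{(1-\gamma^2)\,m}+O\big(\ell^{3/2}m^{-3/2}\big).
\end{equation}
\end{lemma}

The last step returns to distribution functions. It is a deterministic statement, so $\eta_0$ may be random.

\begin{lemma}\label{lem:smooth}
For all $x\in\R$ and $\eta_0>0$,
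\[
|F(x)-\Fs(x)|\le C\eta_0+C\int_{\eta_0}^\infty\Delta(x+i\eta)\,d\eta .
\]
\end{lemma}

\appendix

\section{Proofs of Theorems}

\subsection{Proof of Theorem \ref{thm:main}}

\step{Upper bound.} Apply Lemma~\ref{lem:smooth} with $\eta_0=4\delta\ge1/m$. By \eqref{eq:close}, \eqref{eq:mom1} and \eqref{eq:mom2},
\[
\E|F(x)-\Fs(x)|\le C\,\E\delta+C\int_{1/m}^1\Big(\sqrt{\frac{\psi(\eta)}\eta}+\frac{\psi(\eta)}\eta\Big)d\eta+\frac{C\ell^{3/2}}{m^{3/2}} .
\]
The first part of $\psi$ contributes $O(\ell^{5/2}m^{-3/2}+\ell^3m^{-2})$ to the integral. The second part contributes $O(1/m)$, as the substitution $y=m\eta$ shows. The right-hand side is therefore at most $C/m$.

For the Wasserstein distance, this bound handles the interval $[-3,3]$. Let $\bar\mu=\E\mu$. Integration by parts gives $\int\min\{x^2,9\}\,d\bar\mu\ge1-C/m$. Since $\int x^2\,d\bar\mu=1$, we obtain
\[
\E\int_{|x|>3}|F-\Fs|\,dx=\int(|x|-3)_+\,d\bar\mu\le\int(x^2-9)_+\,d\bar\mu\le\frac Cm .
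\]

\step{Lower bound.} Since $\gamma\ne0$, \eqref{eq:bias} gives $|\E g(8i)-\gamma|\ge c/m$. Integration by parts also gives
\[
|\E g(8i)-\gamma|\le\int_\R\frac{|\E F(x)-\Fs(x)|}{x^2+64}\,dx .
\]
Both lower bounds follow.\qed

\subsection{Proof of Theorem \ref{thm:uniform}}

Choose $C'$ so that $e^{-cm\eta}\le m^{-2}$ for $\eta\ge C'\ell/m$. For such $\eta\le1$ we have $\psi(\eta)\le2\ell^3/(m^3\eta)$. Apply Lemma~\ref{lem:smooth} with $\eta_0=\max\{4\delta,C'\ell/m\}$, take the supremum over $x$, and use the uniform bounds in \eqref{eq:mom1} and \eqref{eq:mom2}. This gives
\[
\E\sup_x|F(x)-\Fs(x)|\le\frac{C\ell}m+C\int_{C'\ell/m}^1\Big[\Big(\frac\ell{m\eta}\Big)^{3/2}+\Big(\frac\ell{m\eta}\Big)^3\Big]d\eta\le\frac{C\ell}m .\tag*{\qedsymbol}
\]

\subsection{Proof of Theorem \ref{thm:local}}

We may assume that $\eta\ge8/m$. Then $\Prob(\eta<4\delta)\le\Prob(|\xi|>\eta/8)\le C/(m\eta)^2$. On the complementary event, \eqref{eq:close} and \eqref{eq:mom1} bound the expectation of $\Delta(z)$ by
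\[
C\Big(\frac1{m\sqrt\eta}+\frac{\ell^{3/2}}{m^{3/2}\eta}+\frac{\ell^3}{m^3\eta^2}+e^{-cm\eta/2}\Big)\le\frac C{m\eta}.\tag*{\qedsymbol}
\]

\section{Proofs of Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:corr}}

Sorting the letters of $w$ gives
\[
P_w=\prod_{a>b}\epsilon_{ab}^{T(w)_{ab}}\cdot P_1^{S(w)_1}\cdots P_m^{S(w)_m}.
\]
Hence, if $S(w)=S(w')=S$ and $A=A(w,w')$, then $P_wP_{w'}^*=\prod_{a>b}\epsilon_{ab}^{A_{ab}}\,I$. In Speicher's model, words that are not even have trace zero, and the product of signs has mean zero unless $A=0$. This proves the claims about traces in that model.

Consider Pauli strings. If $S(w)\ne S(w')$, some letter $a$ occurs an odd number of times in $ww'$, and the symmetry $P_a\mapsto-P_a$ shows that both expectations vanish. Otherwise, write the $j$th tensor factor of $P_a$ as a multiple of $(\sigma^x)^{x_a^{(j)}}(\sigma^z)^{y_a^{(j)}}$. The vectors $x^{(j)},y^{(j)}\in\FF^m$ are independent and uniform, and
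\[
\prod_{a>b}\epsilon_{ab}^{A_{ab}}=\prod_{j=1}^n(-1)^{x^{(j)\top}Ay^{(j)}} .
\]
Each factor has mean $\Prob(Ay^{(j)}=0)=2^{-r}$, which gives $D^{-r}$.

The product $\tau(P_w)\overline{\tau(P_{w'})}$ equals the same sign times the indicator that $P_w$ is a multiple of $I$. That event says that all $x^{(j)}$ and $y^{(j)}$ lie in $S^\perp$. If $S\ne0$, each qubit now contributes $\frac14\,2^{-r'}$, where $r'\ge\max\{0,r-2\}$ is the rank of the bilinear form $A$ restricted to $S^\perp$. This proves the second bound.

Finally, a nonzero symmetric matrix with zero diagonal has rank at least two. So $0\le\E\epsilon_{ab}\le D^{-2}$, and $0\le\E\epsilon_{ab}\epsilon_{cd}\le D^{-2}$ for $\{a,b\}\ne\{c,d\}$. Thus $|\E\xi|\le D^{-2}$ and $\E\xi^2\le2m^{-2}+D^{-2}\le3m^{-2}$.\qed

\subsection{Proof of Lemma \ref{lem:prob}}

Call the positions without prescribed letters free. If $N_1>\ell/2$, some letter occurs at more than $0.49\ell$ free positions. This has probability at most $m\,c_0^{0.49\ell}$.

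For $N_2$, it suffices to consider at most $m$ intervals $J$, each of at most $10\ell$ positions. Reveal all letters except those at free positions of $J$, and then reveal the latter in order. Call such a position a hit if its letter has already been revealed. Given the past, a hit has probability at most $c_0$. A free position of $J$ with a repeated letter is either a hit or the first revealed occurrence of the letter of a later hit. So the number of positions of $J$ with repeated letters is at most $\ell/100$ plus twice the number of hits. Therefore $\Prob(N_2>\ell/2)\le m\,2^{10\ell}c_0^{0.24\ell}$. For small $c_0$, both bounds so far are at most $me^{-\ell}$.

For $N_3$, reveal the letters from left to right. As long as no letter has occurred more than $\ell$ times, at most $10\ell\cdot\ell\cdot(20\ell+1)\le210\ell^3$ letters would make the next position a coincidence time. With $j=\lceil\ell^4/3\rceil$, we obtain
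\[
\Prob(N_3>\ell^4/2,\ N_1\le\ell/2)\le\binom Kj\Big(\frac{210\ell^3}m\Big)^j\le e^{-\ell}.
\]
The total is at most $3me^{-\ell}\le m^{-8}$.\qed

\subsection{Proof of Lemma \ref{lem:align}}

In this proof, \emph{few} means at most $(r+1)\ell^{C}$ for a universal $C$. We use one observation repeatedly.
\begin{quote}
$(*)$ A matrix of rank at most $r'$, with at most $d$ nonzero entries in every row and column, has at most $r'd^2$ nonzero entries.
\end{quote}
Indeed, $r'$ rows span the row space, so at most $r'd$ columns are nonzero.

Write $A=A(v,v')$. Call a letter \emph{exceptional} if it occurs at a coincidence time of $v$ or $v'$. There are at most $4\ell^4$ exceptional letters. Every letter occurs at most $2\ell$ times in each word.

\step{Simple letters are dense.} Let $\mathcal T$ be the set of $t$ such that $v_t$ and $v_{t+1}$ both occur once in $v$, and neither is simple. By parity, each of these letters occurs at least three times in $v'$. Let $b_1,\dots,b_p$ be the letters that occur once in $v'$, listed in order. They cut the rest of $v'$ into $p+1$ runs of length at most $2\ell$. For $t\in\mathcal T$ and $1\le j<p$, put
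\[
M_{tj}=\sum_{a\in\{v_t,v_{t+1}\}}\ \sum_{b\in\{b_j,b_{j+1}\}}A_{ab}.
\]
Then $\rank M\le r$. The contribution of $T(v)$ vanishes, because $v_t$ and $v_{t+1}$ are adjacent in $v$ and differ from $b_j$ and $b_{j+1}$. So $M_{tj}$ is the parity of the total number of occurrences of $v_t$ and $v_{t+1}$ in the run between $b_j$ and $b_{j+1}$. Each row and column of $M$ has at most $4\ell$ nonzero entries. By $(*)$, few rows are nonzero.

Suppose that row $t$ is zero and that $v_t$ occurs in neither the first nor the last run. Then either some run contains $v_t$ twice, or at least two runs contain both $v_t$ and $v_{t+1}$. By (C1) or (C2), one of these two letters is exceptional. It follows that $\mathcal T$ has few elements.

Any $10\ell$ consecutive positions of $v$ include at least $8\ell$ whose letters occur once in $v$, and hence two adjacent such positions. They therefore include a simple letter or a point of $\mathcal T$. So the maximal subwords of $v$ that have no simple letter and have length at least $10\ell$ have total length at most $20\ell|\mathcal T|$. The same argument applies to $v'$. We conclude that, in each word, few blocks are longer than $10\ell$. We also conclude the following.
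\begin{quote}
$(**)$ Any few blocks, together with the part of the word before the first simple letter, cover few positions.
\end{quote}

\step{Successors agree.} Restrict all matrices to the simple letters. Let $N_{ab}=1$ if $b$ is the successor of $a$ in $v$, and $N_{ab}=0$ otherwise. Define $N'$ in the same way for $v'$. The restriction of $T(v)$ is $N+N^2+\cdots=(I+N)^{-1}+I$. The restriction of $A$ is therefore
\[
(I+N)^{-1}+(I+N')^{-1}=(I+N)^{-1}(N+N')(I+N')^{-1}.
\]
So $\rank(N+N')\le r$, and by $(*)$ all but few simple letters have the same successor in both words.

\step{Blocks have the same letters.} Let $h_a$ and $h_a'$ be the blocks of $a$ in $v$ and $v'$. Call $a$ \emph{regular} if it has the same successor in both words, and both blocks have length at most $10\ell$ and contain no exceptional letter. All but few simple letters are regular.

If $a$ is regular with successor $b$, the sum of rows $a$ and $b$ of $A$ equals $S(h_a)+S(h_a')$. The matrix with these sums as its rows has rank at most $r$, and has at most $20\ell$ nonzero entries in each row and column. By $(*)$, all but few regular letters satisfy $S(h_a)=S(h_a')$. Call such letters \emph{balanced}. By (C1), the blocks of a balanced letter have no repeated letters, so $h_a'$ is a rearrangement of $h_a$.

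\step{Blocks have the same order.} Obtain $\tilde v$ from $v'$ by replacing $h_a'$ with $h_a$ for every balanced $a$. The maximal chains of consecutive balanced blocks form subwords $f_1,\dots,f_Q$ that occur disjointly in both $v$ and $\tilde v$. Each chain is followed by a simple letter that is not balanced, so there are few chains. By $(**)$, few positions of either word lie outside the chains.

Exchanging two adjacent subwords $f$ and $f'$ adds $S(f)S(f')^\top+S(f')S(f)^\top$ to $T$. By such exchanges, move $f_1\cdots f_Q$ to the front of both $v$ and $\tilde v$, and then use \eqref{eq:additive}. This shows that the columns of $A(v,\tilde v)$ lie in the span of the vectors $S(f_i)$ and of the vectors $e_c$ for letters $c$ at the remaining positions. Hence the matrix
\[
\sum_{a\text{ balanced}}A(h_a,h_a')=A(\tilde v,v')=A+A(v,\tilde v)
\]
has rank at most $(r+1)\ell^C$.

The nonzero entries of $A(h_a,h_a')$ correspond to the pairs of letters that appear in opposite orders in the two blocks. By (C2), no pair of letters lies in two balanced blocks of $v$, so there is no cancellation in the sum. Each of its rows and columns has at most $20\ell^2$ nonzero entries. By $(*)$, few balanced letters have $h_a\ne h_a'$.

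Thus all but few simple letters are aligned, and $(**)$ gives the first claim. The bound on the lengths follows. A maximal chain of aligned blocks in $v'$ is a subword of $v$ and is followed by an uncovered position. This gives the last claim.\qed

\subsection{Proof of Lemma \ref{lem:gram}}

By Lemma~\ref{lem:corr} and \eqref{eq:additive}, the first expectation is at most $\sum_{k,k'}\beta_k\beta_{k'}W_{kk'}$, where
\[
W_{kk'}=m^{-s-(k+k')/2}\sum D^{-\rho},\qquad\rho=\rank\big(A(v,v')+A(o)+A(o')\big).
\]
The sum runs over $(v,o),(v',o')\in\mathcal F$ with $|v|=k$, $|v'|=k'$ and $S(v)=S(v')$. The matrix $W$ is symmetric and has nonnegative entries, so it suffices to bound its row sums. Fix $k$, and write $W=W^0+W^+$ according to whether $\rho=0$ or $\rho\ge1$. In either case $\rank A(v,v')\le\rho+4\ell$.

\step{Positive rank.} Fix $v$ and $\rho\ge1$. In Lemma~\ref{lem:align}, each piece of $v'$ can be chosen in at most $2m^2$ ways. There are at most $m^{2s}$ choices of $(o,o')$. The same lemma bounds $|k-k'|$. Hence the sum of $m^{(k-k')/2}$ over all possible $(o,v',o')$ is at most $\exp(\rho\ell^{C_2})$, for a universal $C_2$. There are at most $m^k$ words $v$. By \eqref{eq:size},
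\begin{equation}\label{eq:Wplus}
\sum_{k'}W^+_{kk'}\le\sum_{\rho\ge1}e^{\rho\ell^{C_2}}D^{-\rho}\le m^{-\ell-9}.
\end{equation}
This is smaller than the required bound in every case.

\step{Rank zero: a factorization.} Now $A(v,v')=A(o)+A(o')$. If a simple letter $a$ occurs in neither $o$ nor $o'$, then row $a$ of $A(v,v')$ is zero. So the suffixes of $v$ and $v'$ after $a$ have equal parity vectors, and so do the prefixes before $a$. Any two such letters also occur in the same order in both words. By Lemma~\ref{lem:align}, the blocks of the aligned letters of this kind cover all but $\ell^{C}$ positions. We therefore obtain factorizations
\[
v=h_1\cdots h_p,\qquad v'=h_1'\cdots h_p',\qquad S(h_i)=S(h_i'),
\]
in which every letter of those blocks is a factor by itself.

Discard the pairs in which both factors are empty, and refine the factorization until no pair can be split further. Since $v$ and $v'$ are self-avoiding, all factors are nonempty. Call a pair \emph{trivial} if $h_i=h_i'$ is a single letter. Let $j$ be the number of nontrivial pairs, and let $\lambda_1,\dots,\lambda_j$ be the lengths of the corresponding even words $h_i\bar h_i'$. Then, for a universal $C_3$,
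\[
\lambda_i\ge4,\qquad L:=2s+\lambda_1+\dots+\lambda_j\le\ell^{C_3}.
\]
We call these $j$ even words, together with $o$ and $o'$, the \emph{defects}. Their areas add up to zero.

We claim that every letter occurring in the defects occurs in them at least four times in total. Otherwise some letter $c$ occurs twice in one defect and in no other. Row $c$ of the total area is then the parity vector of the subword $y$ between the two occurrences, so $y$ is even. There are three cases.
\begin{itemize}
\item If the defect is a loop, the even subword $cyc$ must be the whole loop. Then $y$ is a nonempty proper even subword, which is impossible.
\item If both occurrences lie in $h_i$, or both lie in $h_i'$, then $cyc$ contradicts self-avoidance.
\item If $h_i=f_1cf_2$ and $h_i'=f_1'cf_2'$, then $S(f_2)=S(f_2')$ and hence $S(f_1)=S(f_1')$. So the pair can be split further, a contradiction.
\end{itemize}
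This proves the claim.

\step{Rank zero: counting.} The quadruple $(v,o,v',o')$ is determined by the following data:
\begin{enumerate}
\item the numbers $j,\lambda_1,\dots,\lambda_j$, and the lengths of the nontrivial factors of $v$, for which there are at most $\prod_i\lambda_i$ choices;
\item the starting positions of these factors in $v$, for which there are at most $K^j/j!$ choices;
\item the letters of the defects;
\item the letters at the remaining $k_0$ positions of $v$.
\end{enumerate}
Its weight in $W^0$ is $m^{-L/2}m^{-k_0}$. The factor $m^{-k_0}$ turns the sum over item 4 into a probability, which for the moment we bound by one.

To count item 3, pair off equal letters inside each defect. There are at most $s^s\prod_i\lambda_i^{\lambda_i/2}$ possible pairings. By the claim, the $L/2$ pairs carry at most $L/4$ distinct letters. So for $L>0$ the number of ways to assign letters to the pairs is at most
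\[
\binom m{\lfloor L/4\rfloor}(L/4)^{L/2}\le(mL)^{L/4}.
\]
The terms with given $j,\lambda_1,\dots,\lambda_j$ thus contribute at most
\begin{equation}\label{eq:term}
s^s\,\frac{K^j}{j!}\Big(\frac Lm\Big)^{L/4}\prod_{i=1}^j\lambda_i^{\lambda_i/2+1}.
\end{equation}
We have $L/4=s/2+j+\sum_i(\lambda_i-4)/4$. We also have
\[
L^j\le j!\,e^L,\qquad L^{s/2}\le s^{s/2}e^L,\qquad\lambda_i^2L/m\le\ell^{3C_3}/m\le m^{-1/2}.
\]
Hence \eqref{eq:term} is at most
\[
\Big(\frac{e^8s^3}m\Big)^{s/2}c_0^{\,j}\prod_{i=1}^j\omega(\lambda_i),\qquad\omega(\lambda)=e^{2\lambda}\lambda^3m^{-(\lambda-4)/8}.
\]
For $m\ge m_0$, the sum $\sum_{\lambda\ge4}e^{100\lambda}\omega(\lambda)$ is at most a universal constant $C_4$ that does not depend on $c_0$. Take $c_0\le1/(2C_4)$. Then
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\ \sum_{\lambda_1,\dots,\lambda_j\ge4}(j+1)\,c_0^{\,j}\prod_{i=1}^je^{100\lambda_i}\omega(\lambda_i)\le C .
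\end{equation}
This proves the bound with $\theta=1$.

\step{The two gains.} Suppose that $\iota(v)>1/2$ throughout $\mathcal F$. If $\sum_i\lambda_i\le\ell/100$, the probability in item 4 is at most $m^{-8}$ by Lemma~\ref{lem:prob}. Otherwise the exponential weights in \eqref{eq:sum} provide a factor $e^{-\ell}\le m^{-8}$.

Suppose instead that all pairs in $\mathcal F$ are marked. If neither of the last two positions of $v$ lies in a nontrivial factor, the probability in item 4 is at most $8\ell/m$. Otherwise the last nontrivial factor ends at one of these two positions. There are then at most $2K^{j-1}/(j-1)!$ choices in item 2, which gains a factor $2j/K\le Cj/m$. In both cases \eqref{eq:sum} gives the bound with $\theta=\ell/m$.

\step{Traces.} A nonempty self-avoiding word is not even. By Lemma~\ref{lem:corr}, the last expectation in the statement is bounded by the same quadratic form with $D^{-2}W^0+W^+$ in place of $W$. The row sums of this matrix are at most $CD^{-2}+m^{-\ell-9}\le m^{-8}$.\qed

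\subsection{Proof of Lemma \ref{lem:rec}}

The first and third bounds are cases of Lemma~\ref{lem:gram} with $s=0$. It remains to treat the remainders.

Let $v\in\mathcal V_k$. An \emph{exit} of $v$ is a word $va\notin\mathcal V_{k+1}$ in which $a$ differs from the last letter of $v$. Let $N(v)$ be the number of exits of $v$, and let $\mathcal X_{k+1}$ be the set of all exits of length $k+1$. The empty word has no exits. Multiplying $P_v$ by $P_a$ produces a word of $\mathcal V_{k+1}$, produces an exit, or cancels the last letter of $v$. For $k\ge2$, a word $v\in\mathcal V_{k-1}$ arises by cancellation exactly $m-1-N(v)$ times. For $k=1$, the empty word arises $m$ times. Comparing with \eqref{eq:rec} and \eqref{eq:xi}, we find
\begin{equation}\label{eq:R}
m^{(k+1)/2}R_k=\sum_{w\in\mathcal X_{k+1}}P_w-\sum_{v\in\mathcal V_{k-3}}\sum_{a\ne b}P_vP_{abab}-\sum_{v\in\mathcal V_{k-1}}N(v)P_v .
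\end{equation}

Every exit is tame. If an exit is not self-avoiding, it has a nonempty even suffix. This suffix is unique, since two of them would differ by an even subword of a self-avoiding word. It is therefore a loop, of length between $4$ and $2\ell$. We now split \eqref{eq:R} into four parts, apply Lemma~\ref{lem:gram} to each, and record the coefficient of $|\beta|^2$.

\step{Self-avoiding exits.} These have $\iota>1$, so they contribute $Cm^{-8}$.

\step{Loops of length $s\ge6$.} Each $s$ contributes $C(e^8s^3/m)^{s/2}$. By the triangle inequality, all $6\le s\le2\ell$ together contribute $Cm^{-3}$.

\step{Loops of length four.} These exits are the words $v\,abab$ with $a\ne b$ and $v\,aba\in\mathcal V_k$. They cancel against the second sum in \eqref{eq:R}. The pairs $(v,abab)$ that remain have $v\in\mathcal V_{k-3}$ and $v\,aba\notin\mathcal V_k$.

If $\iota(v\,aba)>1$, then $\iota(v)>1/2$. Otherwise $v\,aba$ has a nonempty even subword, of length at most $2\ell$. This subword lies inside neither $v$ nor $aba$, so it contains the last position of $v$, and the pair is marked. The contribution is at most $Cm^{-2}(m^{-8}+\ell/m)$.

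\step{Missing cancellations.} In the last sum of \eqref{eq:R}, the words with $\iota(v)>1/2$ contribute $Cm^{-8}$, because $N(v)\le m$. If $\iota(v)\le1/2$, every exit of $v$ ends with a loop. The length of that loop determines the last letter, so $N(v)\le\ell$.

If in addition $N(v)\ge1$, then some suffix of $v$, of length between $3$ and $2\ell$, contains exactly one letter an odd number of times. The last two letters of $v$ are distinct, so one of them is repeated in this suffix, and $v$ is marked. These words contribute at most $C(\ell/m)^2\cdot\ell/m$.

\medskip
Adding the four parts gives $C\ell^3m^{-3}$.\qed

\subsection{Proof of Lemma \ref{lem:close}}

We first record some properties of $\gs$. It satisfies $\gs+1/\gs=z$ and $0<|\gs|<1$. Taking imaginary parts gives $\eta\le1/|\gs|-|\gs|$. Hence
\begin{equation}\label{eq:sc}
|\gs(z)|\le\min\Big\{\frac1{1+\eta/2},\ \frac2{|z|}\Big\},\qquad
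|\gs'(z)|=\frac{|\gs(z)|}{|z^2-4|^{1/2}}\le C\min\{\eta^{-1/2},\eta^{-2}\}.
\end{equation}
In particular, $\int_\R|\gs(x+i\eta)|^2\,dx\le C\min\{1,1/\eta\}$.

\step{The approximate resolvent.} Let $\chi_k=\min\{1,(2-2k/K)_+\}$. For $|\zeta|<1$, define
\begin{align*}
U(\zeta)&=\sum_{k\ge0}\chi_k\zeta^{k+1}V_k,\\
\mathcal E_1(\zeta)&=\sum_{k\ge1}\big[(\chi_k-\chi_{k-1})\zeta^k+\alpha(\chi_k-\chi_{k+1})\zeta^{k+2}\big]V_k-\sum_{k\ge0}\chi_k\zeta^{k+1}R_k,\\
\mathcal E_2(\zeta)&=\sum_{k\ge1}(\chi_k-\chi_{k+3})\zeta^{k+4}V_k,\qquad\qquad
\mathcal E_3(\zeta)=\sum_{k\ge1}\chi_k\zeta^k\tau(V_k).
\end{align*}
All these sums are finite, and $\tau(U)=\zeta+\zeta\mathcal E_3$. Substituting \eqref{eq:rec} and comparing the coefficients of each $V_k$, we obtain
\begin{equation}\label{eq:U}
U(\zeta)\big(\zeta^{-1}+\alpha\zeta+\xi\zeta^3-H\big)=\Big(1-\frac{\zeta^2}m\Big)I+\mathcal E_1(\zeta)+\xi\mathcal E_2(\zeta).
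\end{equation}
Put $\Lambda^2=\|\mathcal E_1\|_2^2+\|\mathcal E_2\|_2^2+|\mathcal E_3|^2$. The differences of $\chi$ above are $O(1/m)$, and they vanish unless $K/2-3\le k\le K$. So Lemma~\ref{lem:rec} gives, for deterministic $\zeta$,
\begin{equation}\label{eq:Lambda}
\E\Lambda(\zeta)^2\le C|\zeta|^2\Big(\frac{\ell^3}{m^3(1-|\zeta|)}+\frac{|\zeta|^{K/2}}m\Big).
\end{equation}

\step{Moment bounds.} Define
\[
\Lambda_*(z)=\sup_{|z'-z|\le\eta/4}\Lambda(\gs(z')).
\]
The function $\Lambda(\gs(z'))^2$ is a sum of squared moduli of holomorphic functions of $z'$, so it is subharmonic. Therefore
\[
\Lambda_*(z)^2\le\frac{16}{\pi\eta^2}\int_{|z'-z|\le\eta/2}\Lambda(\gs(z'))^2\,d^2z' .
\]
Taking expectations and using \eqref{eq:sc} and \eqref{eq:Lambda} gives the first bound in \eqref{eq:mom1}. To bound the supremum over $x$, enlarge the domain of integration to the strip $\eta/2\le\operatorname{Im}z'\le3\eta/2$. Then use the factor $|\zeta|^2$ in \eqref{eq:Lambda} together with the bound on $\int|\gs|^2dx$. This gives the second bound in \eqref{eq:mom1}, and also \eqref{eq:mom2}.

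\step{Closing the estimate.} Let $\eta\ge4\delta$. By Brouwer's theorem, the map
\[
\zeta\mapsto\gs\big(z+\zeta/m-\xi\zeta^3\big)
\]
has a fixed point $\zeta$ in the closed unit disc. The argument of $\gs$ is within $\delta\le\eta/4$ of $z$. Hence $\zeta^{-1}+\alpha\zeta+\xi\zeta^3=z$ and $\Lambda(\zeta)\le\Lambda_*(z)$. By \eqref{eq:sc}, we also have
\[
|\zeta|\le C\min\{1,1/\eta\},\qquad|\zeta-\gs(z)|\le C\delta\min\{\eta^{-1/2},\eta^{-2}\}.
\]
Multiply \eqref{eq:U} on the right by $(z-H)^{-1}$ and take the trace. Use $|\xi|\le1$, the Cauchy--Schwarz inequality, and $\|(z-H)^{-1}\|_2^2=|\operatorname{Im}g|/\eta$. This gives
\begin{equation}\label{eq:key}
\Big|g-\zeta-\frac{\zeta^2g}m\Big|\le|\zeta|\Lambda_*+\sqrt2\,\Lambda_*\sqrt{\frac{|\operatorname{Im}g|}\eta}.
\end{equation}
For $\eta\ge1$, inserting $|g|\le1/\eta$ yields \eqref{eq:close}. For $\eta\le1$, insert $|g|\le1+\Delta$ to get
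\[
\Delta\le\frac{C\delta}{\sqrt\eta}+\frac{1+\Delta}m+\Lambda_*+\sqrt2\,\Lambda_*\sqrt{\frac{1+\Delta}\eta}.
\]
Since $\sqrt2\,\Lambda_*\sqrt{\Delta/\eta}\le\Delta/2+\Lambda_*^2/\eta$, the terms in $\Delta$ can be absorbed on the left. This proves \eqref{eq:close}.

\step{The bias.} At $z=8i$ the condition $\eta\ge4\delta$ always holds. Taylor's formula gives
\[
\zeta=\gamma+\gs'(8i)\big(\gamma/m-\xi\gamma^3\big)+O(\delta^2),\qquad\gs'(8i)=-\frac{\gamma^2}{1-\gamma^2}.
\]
By \eqref{eq:key}, $g=\zeta+\gamma^3/m+O(\Lambda_*+\delta^2)$. Take expectations and use Lemma~\ref{lem:corr} and \eqref{eq:mom2}. Since $\gamma^3-\gamma^3/(1-\gamma^2)=-\gamma^5/(1-\gamma^2)$, we obtain \eqref{eq:bias}.\qed

\subsection{Proof of Lemma \ref{lem:smooth}}

For real $u$,
\[
\Big|\mathbf 1\{u\ge0\}-\frac12-\frac1\pi\arctan u-\frac1\pi\,\frac u{1+u^2}\Big|\le\frac C{1+u^2}.
\]
Put $u=(x-\lambda)/\eta$. Then
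\[
\arctan u=\int_\eta^\infty\operatorname{Re}\frac1{x+iy-\lambda}\,dy,\qquad\frac\eta{x+i\eta-\lambda}=\frac{u-i}{1+u^2}.
\]
Integrating with respect to $\mu(d\lambda)$ gives
\[
\Big|F(x)-\frac12-\frac1\pi\int_\eta^\infty\operatorname{Re}g(x+iy)\,dy\Big|\le C\eta\,|g(x+i\eta)| .
\]
The same inequality holds for the semicircle law. Subtracting the two and using $|\gs|\le1$, we get
\[
|F(x)-\Fs(x)|\le C\eta\big(1+\Delta(x+i\eta)\big)+\frac1\pi\int_\eta^\infty\Delta(x+iy)\,dy .
\]
Averaging over $\eta\in[\eta_0,2\eta_0]$ completes the proof.\qed

\end{document}
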